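\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts,geometry,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\n}[1]{\Vert #1\Vert}
\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\wh}[1]{\widehat{#1}}
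\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Sperner's lemma and nonlinear equations]{Sperner's lemma and the quantum hardness of well-conditioned nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 68Q12, 81P68; Secondary 65L70, 35Q55, 55M20.}

\begin{abstract}
We show that ill-conditioning is not the only obstruction to solving nonlinear differential equations on a quantum computer. We construct norm-preserving cubic Schr\"odinger equations whose final state has bounded condition number and is stable under all perturbations below an inverse polynomial size. We prove an exponential query lower bound for computing that state, combining a hard instance of Sperner's lemma with a no-cloning argument. This rules out an efficient black-box quantum solver, even in the sense of backward error.
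\end{abstract}
\keywords{Quantum Algorithms, Nonlinear Differential Equations, Pseudo-orbits, Query Complexity, Sperner's Lemma}
\maketitle
\tableofcontents

\section{Introduction}

A nonlinear Schr\"odinger equation of mean-field type describes a unit vector which evolves under a Hamiltonian determined by that same vector. On a finite-dimensional complex Hilbert space $\cK$, the general cubic equation of this kind is
\begin{equation}\label{equ:nls}
\left\{
\begin{aligned}
i\partial_t\psi&=W(t)[\psi]\,\psi,\qquad 0\le t\le T,\\
\psi(0)&=\psi_{\mathrm{in}},
\end{aligned}
\right.
\end{equation}
where $\n{\psi_{\mathrm{in}}}=1$ and $W(t)$ is a Hermitian operator on $\cK\otimes\cK$ of norm at most one. Here, for any operator $V$ on $\cK\otimes\cK$, we write
\[
V[\psi]=(1\otimes\psi^*)V(1\otimes\psi)=\Tr_2\big(V(1\otimes\psi\psi^*)\big).
\]
The flow preserves the norm, so the solution is a quantum state at every time.

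We take $W(t)$ to be equal to $W_r$ on the $r$-th of $R$ given time intervals, and we use the block-encoding model of \cite{GSLW}. An algorithm has access to a unitary
\[
\cU=\sum_{r=1}^{R}|r\rangle\langle r|\otimes\cU_r,\qquad(\langle0|\otimes1)\,\cU_r\,(|0\rangle\otimes1)=W_r.
\]
A \emph{query} is one application of $\cU$ or $\cU^*$, possibly controlled. All other operations are free. In the linear case $W=H\otimes1$, the state $\psi(T)$ can be prepared with polynomially many queries. A basic problem in quantum scientific computing is to determine how much of this efficiency survives a nonlinearity.

The first general algorithm, due to Leyton and Osborne \cite{LO}, represents polynomials by linear maps on tensor powers and has a cost exponential in $T$. Liu et al.\ \cite{Liu} obtained polynomial cost for quadratic equations in which dissipation dominates the nonlinearity. Their approach has since been extended to various stable, conservative and nonresonant systems. See for example \cite{Krovi,Jennings}. For a class containing \eqref{equ:nls}, Lloyd et al.\ \cite{Lloyd} proposed a mean-field algorithm and argued that it is efficient when the dynamics is sufficiently stable.

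On the negative side, Abrams and Lloyd \cite{AL} observed that a nonlinear flow can separate exponentially close states in polynomial time. This mechanism was quantified by Childs and Young \cite{CY}. It gives exponential lower bounds for strongly nonlinear equations \cite{Liu}, for chaotic systems \cite{Lewis}, for nonlinear unitary dynamics \cite{BW}, and for the Euler equations \cite{ACCK}.

All these arguments use the flow to amplify a very small difference between two inputs, so the hard problems which they produce are ill-conditioned. A classical solver working at fixed precision does not solve such problems either. What it guarantees is a small backward error: it returns the exact solution of a slightly perturbed equation. The known lower bounds do not exclude a quantum algorithm with the same guarantee, and they do not apply when the answer is stable. The restricted scope of such bounds is noted in \cite{Li}, and Aaronson \cite{Aar1} had already pointed out that the argument of \cite{AL} relies on the absence of errors. Meanwhile, Bravyi, Byrne, Zayats and Zhuk \cite{BBZZ} have given quantum algorithms for certain noisy nonlinear systems. They record as open whether generic strongly nonlinear equations can be treated at a cost polynomial in time and in the logarithm of the dimension.

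It is therefore natural to ask whether ill-conditioning is the only obstruction. We show that, for \eqref{equ:nls}, it is not. A Lipschitz curve $\phi:[0,T]\to\cK$ is called a \emph{$\delta$-pseudo-orbit} if
\[
\n{\phi(0)-\psi_{\mathrm{in}}}\le\delta,\qquad\n{i\partial_t\phi-W(t)[\phi]\phi}\le\delta\quad\text{for a.e. }t.
\]
This covers errors in the datum, errors in the coefficients, and arbitrary forcing. For nonzero vectors, $\dist(\phi,\psi)$ denotes the trace distance between the corresponding normalized pure states. Our main result is the following.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following holds for every sufficiently large integer $d$. There is a family of problems \eqref{equ:nls} which share the space $\cK$, the datum $\psi_{\mathrm{in}}$, the time intervals, and two orthonormal vectors $e_+,e_-$, with
\[
\log\dim\cK\le d^9,\qquad T\le d^9,\qquad R\le d^9.
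\]
Each member has a sign $b\in\{+1,-1\}$, and the family has the following properties.
\begin{enumerate}[$(i)$]
\item Every $d^{-61}$-pseudo-orbit satisfies $\dist(\phi(t),e_b)\le C/d$ for $T/2\le t\le T$.
\item For all $\delta\le d^{-61}$, every $\delta$-pseudo-orbit satisfies $\dist(\phi(T),\psi(T))\le C\delta$.
\item A quantum algorithm which outputs $b$ with probability at least $2/3$ on every member must make at least $e^{cd}$ queries.
\end{enumerate}
\end{theorem}

Thus the final state has condition number $O(1)$ throughout a neighborhood of inverse polynomial size. It is close to one of two known orthogonal states, and it is nevertheless hard to tell which. For backward error we obtain the following consequence, in which the equation can also be taken autonomous.

\begin{corollary}\label{cor:backward}
Consider the task of producing, for a given problem \eqref{equ:nls} and $\delta>0$, a state within trace distance $1/4$ of some mixture of normalized final states of $\delta$-pseudo-orbits. No quantum algorithm performs this task for all time-independent $W$ with a number of queries polynomial in $T$, $\log\dim\cK$ and $1/\delta$.
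\end{corollary}

These are worst-case results relative to unitary oracles. Our operators $W$ are not symmetric under the exchange of the two factors, and the dependence of the equation on $\psi^*$ is used in an essential way. We therefore make no claim about Hartree equations, the real quadratic systems of \cite{Liu}, or sparse classical oracles. We also note that $(ii)$ concerns the final state. It does not bound the sensitivity of the solution at intermediate times.

The proof rests on a discrete dynamical system defined on tensor powers. It is summarized in the next statement, which follows from Propositions \ref{prop:filter} and \ref{prop:query}.

\begin{proposition}[Stable filters with a hidden sign]
Let $n=d^2$ and $K=d^6$, with $d$ large. There is a family of tuples $(\wh F_1,\dots,\wh F_n,\wh G,b)$, consisting of Hermitian contractions $\wh F_k$ on $\cH^{\otimes(K+1)}$ and $\wh G$ on $\cH^{\otimes K}$ and a sign $b$, with the following properties. Set
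\begin{equation}\label{equ:Phi}
\Phi_k(x)=\big(1\otimes(x^{\otimes K})^*\big)\wh F_k\,x^{\otimes(K+1)},\qquad\beta(x)=\lra{x^{\otimes K},\wh G\,x^{\otimes K}}.
\end{equation}
Then $b\sum_{k=0}^n\beta(x_k)\ge1/2$ for all unit vectors $x_0,\dots,x_n\in\cH$ such that
\begin{equation}\label{equ:chain}
\Big\Vert x_k-\frac{\Phi_k(x_{k-1})}{\n{\Phi_k(x_{k-1})}}\Big\Vert\le\frac1{2K},\qquad1\le k\le n.
\end{equation}
On the other hand, finding $b$ from block-encodings of these operators takes $e^{cd}$ queries.
\end{proposition}

To explain the mechanism, consider $n$ commuting measurements, each with $d$ outcomes, which are diagonal in a hidden basis. The $k$-th filter removes one outcome of the $k$-th measurement from the state, and it also removes again the outcomes which were eliminated earlier. After $n$ rounds, $K$ copies of the state all miss a common outcome in every measurement. A quantum algorithm cannot prepare such copies, and $\wh G$ reveals $b$ when it is given them.

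The difficulty is that the outcome to be removed must depend continuously on the state, and a substantial part of the state must survive. Sperner's lemma shows that any rule of this kind has undecided states, at which nothing is removed. An adversarial perturbation may steer the orbit there. We cannot get rid of these states, so we make them hard to find and let $\wh G$ reveal $b$ at them as well. Every pseudo-orbit must then accomplish one of two tasks, and a quantum algorithm can accomplish neither.

Each of the two tasks has a history. Hiding a fixed point at the end of a long tube goes back to Hirsch, Papadimitriou and Vavasis \cite{HPV}, and a Euclidean version in high dimension is due to Rubinstein \cite{Rub}. Quantum lower bounds for the Sperner and Brouwer problems were proved in \cite{FISV,CST}. Joint eigenstates of commuting black-box unitaries were used as unclonable objects by Kane \cite{Kane} and by Kane, Sharif and Silverberg \cite{KSS}; they are a form of Zhandry's quantum lightning \cite{Zha}. We prove the versions which we need directly. For this we use the hybrid method of \cite{BBBV}, with random vectors revealed one at a time as in \cite{GKNS}, and the polynomial method \cite{Beals} in the manner of the direct product theorem in \cite{Aar2}. The new step is to combine the two tasks in one flow which tolerates adversarial errors.

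\vspace{1em}
\noindent\textbf{Outline of the paper.}
In Section \ref{sec:sperner}, we construct a Sperner labeling whose undecided points lie at the end of an exponentially long curve.

In Section \ref{sec:filters}, we use the labeling to build the equation. The filters are analyzed in Section \ref{sec:tensor}, written as a program with three kinds of instructions in Section \ref{sec:program}, and realized by a cubic flow in Section \ref{sec:equation}.

In Section \ref{sec:query}, we prove the lower bound. Section \ref{sec:deficient} contains the no-cloning estimate and Section \ref{sec:hybrid} the hybrid argument. Theorem \ref{thm:main} and Corollary \ref{cor:backward} are proved in Section \ref{sec:proof}.

Throughout, $d$ is sufficiently large and $[d]=\{1,\dots,d\}$. The constants $c$, $C$ and those implicit in $O(\cdot)$ are absolute. Inner products are antilinear in the first variable.

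\section{Sperner Labelings via a Hidden Curve}\label{sec:sperner}

In this section we construct the rule which decides what a filter keeps. Let $\Delta$ be the simplex of probability vectors on $[d]$, and let $|\cdot|$ be the Euclidean norm. Set
\[
E=\Big\{p\in\R^d:\sum_\alpha p_\alpha=0\Big\},\qquad p(\nu)=4d\Big(\nu-\frac1d(1,\dots,1)\Big)\in E\quad\text{for }\nu\in\Delta.
\]
Let $v_1,\dots,v_L$ be unit vectors in $E$, with $L\ge2$. We call them \emph{separated} if $|\lra{v_i,v_j}|\le1/100$ for $i\ne j$. For $2\le J\le L$, define
\[
X_J=\Big\{\nu\in\Delta:\ |p(\nu)|\le2,\ \lra{p(\nu),v_j}\ge\frac14\text{ for some }J\le j\le L\Big\}.
\]

\begin{proposition}[Sperner labelings]\label{prop:label}
There are an absolute constant $c_1>0$ and maps $\ell_J:\Delta\to[d]$, $2\le J\le L$, with $\ell_J$ depending only on $v_1,\dots,v_J$, such that the following holds whenever $v_1,\dots,v_L$ are separated.
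\begin{enumerate}[$(i)$]
\item $\nu(\ell_L(\nu))\ge\frac1{2d}$ for all $\nu\in\Delta$.
\item For $\mu\in\Delta$, let $B_\mu=\{\nu\in\Delta:|\nu-\mu|\le c_1d^{-2}\}$. Then $B_\mu\subset X_L$, or $\ell_L$ omits some value on $B_\mu$.
\item $\ell_L=\ell_J$ on $\Delta\setminus X_J$.
\end{enumerate}
\end{proposition}

\begin{remark}
By $(i)$ and Sperner's lemma, there is a point all of whose neighborhoods carry all $d$ labels. Hence the first alternative in $(ii)$ cannot be dropped.
\end{remark}

We begin with the curve. Let $B$ be the quadratic B-spline
\[
B(s)=\begin{cases}\frac34-s^2,&|s|\le\frac12,\\ \frac12(\frac32-|s|)^2,&\frac12\le|s|\le\frac32,\\ 0,&|s|\ge\frac32.\end{cases}
\]
It has a Lipschitz derivative and satisfies $\sum_{j\in\mathbb Z}B(s-j)=1$ and $\sum_{j\in\mathbb Z}jB(s-j)=s$. For $s\le L-\frac12$, set
\[
\ga(s)=\sum_{j=1}^L\theta_j(s)v_j,\qquad\theta_1(s)=\sum_{j\le1}jB(s-j),\qquad\theta_j(s)=B(s-j)\quad(j\ge2).
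\]
For each $s$, at most three of the $\theta_j(s)$ and at most three of the $\theta_j'(s)$ are nonzero. Hence $\ga'$ is bounded and Lipschitz, with absolute constants. We have $\ga(s)=sv_1$ for $s\le\frac12$. Moreover,
\begin{equation}\label{equ:sums}
\sum_jj\theta_j(s)=s\quad\text{for all }s,\qquad\theta_j(s)\ge0,\quad\sum_j\theta_j(s)=1-B(s)\quad\text{for }s\ge\tfrac12.
\end{equation}
In particular $|\ga(s)|\le1$ for $s\ge-1$.

\begin{lemma}\label{lem:curve}
There is an absolute $c_0>0$ such that, for separated vectors,
\begin{align}
|\ga(s)-\ga(s')|&\ge c_0\min\{1,|s-s'|\},\label{equ:embedded}\\
\Big|\frac{1-\lambda}2\ga'(s)+\lambda\ga(s)\Big|&\ge c_0\qquad\text{for }s\ge\tfrac12,\ 0\le\lambda\le1.\label{equ:transverse}
\end{align}
\end{lemma}

\begin{proof}
If $\xi$ has at most six nonzero entries, then $|\sum_j\xi_jv_j|\ge|\xi|/2$. Let $s'<s$ and $\xi=\theta(s)-\theta(s')$. If $s\le5$, only indices $j\le6$ occur, and $s-s'=\sum_jj\xi_j\le C|\xi|$. If $s>5$ and $s-s'\le2$, then $\sum_j\xi_j=0$, and $s-s'=\sum_j(j-s)\xi_j\le C|\xi|$. If $s>5$ and $s-s'>2$, an integer $j$ nearest to $s$ has $\xi_j\ge1/2$. This proves \eqref{equ:embedded}, and also $|\ga'|\ge c$.

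By \eqref{equ:sums}, the coefficients of the vector in \eqref{equ:transverse} add up to
\[
-\frac{1-\lambda}2B'(s)+\lambda(1-B(s))\ge\frac\lambda2.
\]
So its length is at least $c\lambda$. It is also at least $\frac{1-\lambda}2|\ga'(s)|-\lambda$, which covers small $\lambda$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:label}}]
Let $h>0$ be a small absolute constant, with $h\le\min\{c_0/10,1/30\}$.

\textbf{Step 1. A vector field which winds around the curve.}
For $m=1,2$, let $\chi_m(r)$ equal $1$ for $r\le mh$, equal $0$ for $r\ge(m+1)h$, and be linear in between. Put $\sigma_+(s)=\min\{s,\frac12\}$ and $\sigma_-(s)=\min\{s,-1\}$. Given $p\in E$, let $r$ be its distance to $\ga((-\infty,J-\frac12])$, and let $s$ be the smallest parameter at which this distance is attained. Define
\[
g_J(p)=p+\chi_2(r)\big(\sigma_+(s)\ga'(s)-\ga(s)\big)+\chi_1(r)\big(\sigma_-(s)-\sigma_+(s)\big)\ga'(s)\in E.
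\]
Let $\ell_J(\nu)$ be the first index of a largest coordinate of $g_J(p(\nu))$. This depends only on $v_1,\dots,v_J$.

Both correction terms vanish if $s\le-1$ or $r\ge3h$. Hence $g_J(p)=p$ for $|p|\ge2$. If $|p(\nu)|\ge2$, the label is therefore a largest coordinate of $\nu$. If $|p(\nu)|<2$, every coordinate of $\nu$ is at least $\frac1d-\frac2{4d}$. This proves $(i)$.

For $J-\frac12\le s\le L-\frac12$, there is $j\in[J,L]$ with $\theta_j(s)\ge\frac12$, and then $\lra{\ga(s),v_j}\ge\frac12-\frac1{100}$. Thus
\begin{equation}\label{equ:near}
p(\nu)\text{ is within }6h\text{ of }\ga([J-\tfrac12,L-\tfrac12])\quad\Longrightarrow\quad\nu\in X_J.
\end{equation}
Let $\nu\notin X_J$. If $p(\nu)$ is at distance less than $3h$ from the whole curve, then $g_J$ and $g_L$ use the same $r$ and $s$. Otherwise both are equal to $p(\nu)$. This proves $(iii)$.

\textbf{Step 2. Bounds away from the end of the curve.}
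Write $g=g_L$, and suppose that $|p-\ga(L-\frac12)|>5h$. We claim that
\begin{equation}\label{equ:field}
|g(p)|\ge h,\qquad|g(p')-g(p)|\le C|p'-p|\quad\text{for }|p'-p|\le h.
\end{equation}
Since the curve passes through $0$, we have $|p|\ge r$. This gives the first bound when $r\ge3h$. If $r<3h$, the nearest point is not the endpoint, so $y=p-\ga(s)$ is orthogonal to $\ga'(s)$. There are four cases.
\begin{itemize}
\item If $r\le h$, then $g(p)=y+\sigma_-(s)\ga'(s)$, and $|g(p)|\ge c_0$.
\item If $h\le r\le2h$, then $g(p)-y$ is a multiple of $\ga'(s)$, and $|g(p)|\ge r$.
\item If $2h\le r<3h$ and $s\le\frac12$, then $g(p)=p$, and $|g(p)|\ge r$.
\item If $2h\le r<3h$ and $s\ge\frac12$, then $g(p)=y+\frac{\chi_2(r)}2\ga'(s)+(1-\chi_2(r))\ga(s)$. By \eqref{equ:transverse}, $|g(p)|\ge c_0-3h$.
\end{itemize}

For the second bound, let $r',s',y'$ correspond to $p'$. It is trivial if $r,r'\ge3h$. Otherwise $r,r'\le4h$, and neither nearest point is the endpoint. The vector
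\[
D=\ga(s')-\ga(s)=p'-p+y-y'
\]
has length at most $9h<c_0$, so $|s-s'|\le|D|/c_0$ by \eqref{equ:embedded}. Since $y\perp\ga'(s)$, $y'\perp\ga'(s')$ and $\ga'$ is Lipschitz,
\[
|D|^2=\lra{p'-p,D}+\lra{y,D}-\lra{y',D}\le|p'-p||D|+Chc_0^{-2}|D|^2.
\]
We fix $h$ so that the last term is at most $|D|^2/2$. Then $|s-s'|\le C|p-p'|$. We also have $|r-r'|\le|p-p'|$, and the two vectors multiplying $\chi_1$ and $\chi_2$ are bounded Lipschitz functions of $s$. This proves \eqref{equ:field}.

\textbf{Step 3. The missing label.}
For $\nu\in B_\mu$ we have $|p(\nu)-p(\mu)|\le4c_1/d\le h$. If $p(\mu)$ is within $5h$ of $\ga(L-\frac12)$, then $B_\mu\subset X_L$ by \eqref{equ:near}.

Otherwise \eqref{equ:field} applies. The coordinates of $g(p(\mu))$ add up to zero, so one of them, with index $\alpha$, is at most $-h/(2d)$. If $c_1$ is small enough, the same coordinate of $g(p(\nu))$ is negative for every $\nu\in B_\mu$. A largest coordinate of a vector in $E$ is nonnegative. Hence $\ell_L\ne\alpha$ on $B_\mu$, which proves $(ii)$.
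\end{proof}

\section{Stable Nonlinear Filters}\label{sec:filters}

We now construct the equation and prove its stability. Set
\[
n=d^2,\qquad K=d^6,\qquad N=d^{2n},\qquad L=\lfloor e^{10^{-5}d}\rfloor,\qquad\cH=\C^N.
\]
Elements of $[d]^n$ are called \emph{words}. An \emph{instance} consists of separated vectors $v_1,\dots,v_L$, a function $f:[N]\to[d]^n$, a unitary $U$ on $\cH$, and a sign $b$. We write $u_z=U|z\rangle$ for $z\in[N]$. Everything in this section holds for every instance.

\subsection{Filters on the Tensor Powers}\label{sec:tensor}

For a function $F$ of $m$ words, let $\wh F$ be the operator on $\cH^{\otimes m}$ given by
\[
\wh F\,u_{z_1}\otimes\dots\otimes u_{z_m}=F(f(z_1),\dots,f(z_m))\,u_{z_1}\otimes\dots\otimes u_{z_m}.
\]
For a sample $\ba=(a^1,\dots,a^K)$ of words, let $\nu_k=\nu_k(\ba)\in\Delta$ be the empirical distribution of the letters $a^1_k,\dots,a^K_k$. We call $\ba$ \emph{deficient} if each of $\nu_1,\dots,\nu_n$ has a zero entry. Define
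\begin{align}
F_k(a,\ba)&=\one\{a_k=\ell_L(\nu_k)\}\prod_{j<k}\one\{\nu_j(a_j)>0\},\qquad1\le k\le n,\label{equ:F}\\
G(\ba)&=b\,\one\{\ba\text{ is deficient, or }\nu_k\in X_L\text{ for some }k\}.\label{equ:G}
\end{align}
Let $\Phi_k$ and $\beta$ be given by \eqref{equ:Phi}. The first factor of $F_k$ eliminates a letter at position $k$. The remaining factors prevent errors from restoring the letters eliminated before.

\begin{proposition}\label{prop:filter}
Every unit vector $x$ satisfies $\frac1{4d}\le\n{\Phi_k(x)}\le1$ and $0\le b\beta(x)\le1$. If unit vectors $x_0,\dots,x_n$ satisfy \eqref{equ:chain}, then $b\beta(x_k)\ge1/2$ for at least one $k\in\{0,\dots,n\}$.
\end{proposition}

\begin{proof}
Given $x$, let $\mu$ be the law of $f(z)$ when $z$ has probability $|\lra{u_z,x}|^2$, and let $\mu_j$ be the law of its $j$-th letter. Let $\ba$ consist of $K$ independent samples from $\mu$. Then
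\[
\beta(x)=\E\,G(\ba),\qquad\Phi_k(x)=\wh\varphi\,x,\qquad\varphi(a)=\E\,F_k(a,\ba)\in[0,1].
\]
This gives the bounds on $\beta$ and the upper bound on $\Phi_k$.

\textbf{Step 1. Part of the state survives.}
Let $a$ be one more independent sample. Since $\E|\nu_k-\mu_k|\le K^{-1/2}$, Proposition \ref{prop:label}$(i)$ gives
\[
\PP(a_k=\ell_L(\nu_k))=\E\,\mu_k(\ell_L(\nu_k))\ge\frac1{2d}-K^{-1/2}.
\]
Also $\PP(\nu_j(a_j)=0)=\sum_\alpha\mu_j(\alpha)(1-\mu_j(\alpha))^K\le d/K$. Therefore
\[
\n{\Phi_k(x)}\ge\lra{x,\wh\varphi x}=\E\,F_k(a,\ba)\ge\frac1{2d}-K^{-1/2}-\frac{nd}K\ge\frac1{4d}.
\]

\textbf{Step 2. Letters are eliminated permanently.}
Let $P_{j,\alpha}$ be the projection onto the span of those $u_z$ with $f(z)_j=\alpha$. We call $x$ \emph{thin at $j$} if $\n{P_{j,\alpha}x}\le1/K$, that is $\mu_j(\alpha)\le K^{-2}$, for some letter $\alpha$.

We may assume that $b\beta(x_k)<1/2$ for $0\le k<n$. We show by induction that $x_k$ is thin at every $j\le k$. There is nothing to prove for $k=0$. For the inductive step, take $x=x_{k-1}$ in the notation above.

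\textbf{Case A. $j<k$.} Choose $\alpha$ with $\mu_j(\alpha)\le K^{-2}$. On words with $a_j=\alpha$ we have $\varphi(a)\le\PP(\nu_j(\alpha)>0)\le1/K$. By Step 1 and \eqref{equ:chain},
\[
\n{P_{j,\alpha}x_k}\le\frac{4d}{K^2}+\frac1{2K}\le\frac1K.
\]

\textbf{Case B. $j=k$.} Hoeffding's inequality, applied to each coordinate, gives
\[
\PP(\nu_k\notin B_{\mu_k})\le2d\exp(-2Kc_1^2d^{-5})=2de^{-2c_1^2d}.
\]
Since $b\beta(x)<1/2$, we cannot have $B_{\mu_k}\subset X_L$. By Proposition \ref{prop:label}$(ii)$, $\ell_L$ omits a letter $\alpha$ on $B_{\mu_k}$. Hence $\varphi(a)\le2de^{-2c_1^2d}$ on words with $a_k=\alpha$, and
\[
\n{P_{k,\alpha}x_k}\le8d^2e^{-2c_1^2d}+\frac1{2K}\le\frac1K.
\]

Thus $x_n$ is thin at every position. A sample drawn from $x_n$ is deficient with probability at least $1-nK\cdot K^{-2}$. So $b\beta(x_n)\ge1/2$.
\end{proof}

\subsection{From the Filters to a Program}\label{sec:program}

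A \emph{program} of length $S$ consists of Hilbert spaces $\cX_0,\dots,\cX_S$, a unit vector $\xi\in\cX_0$, and instructions $I_1,\dots,I_S$. The instruction $I_l$ maps $y=(y_0,\dots,y_{l-1})$ to $\cX_l$ and has one of the forms
\begin{align*}
&\text{(L)}\quad I_l(y)=\sum_{j<l}A_{lj}y_j,&&\text{where }\sum_j\n{A_{lj}}\le2,\\
&\text{(T)}\quad I_l(y)=y_j\otimes y_k,&&\text{where }\cX_l=\cX_j\otimes\cX_k,\\
&\text{(C)}\quad I_l(y)=(1\otimes y_k^*)y_j,&&\text{where }\cX_j=\cX_l\otimes\cX_k.
\end{align*}
In (T) and (C), the indices $j,k<l$ are distinct. These two forms include multiplication by a scalar variable and inner products. An \emph{$\eta$-run} is a sequence $y_0,\dots,y_S$ with $\n{y_0-\xi}\le\eta$ and $\n{y_l-I_l(y)}\le\eta$ for all $l$. We fix $\eta=d^{-14}$.

We first need a way to normalize a vector. For this we use the Newton--Schulz iteration.

\begin{lemma}\label{lem:normalize}
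There is a block of $4d$ instructions with the following property. If its input satisfies $d^{-3}\le\n w\le1.1$, then in any $\eta$-run all its values have norm at most $2$. Its output has norm $1+O(\eta)$ and equals $w/\n w+O(d^4\eta)$.
\end{lemma}

\begin{proof}
We copy $w$, take the inner product of the two copies, multiply it by $w$, and form a linear combination. These four instructions give
\[
w\longmapsto\tfrac12(3-\n w^2)w+O(\eta).
\]
We repeat them $d$ times. The function $g(\rho)=\frac12\rho(3-\rho^2)$ maps $[0,1.1]$ into $[0,1]$ and satisfies
\[
g(\rho)\ge\tfrac{11}8\rho\quad\text{on }[0,\tfrac12],\qquad|1-g(\rho)|=\tfrac12(1-\rho)^2(2+\rho)\le\tfrac58|1-\rho|\quad\text{on }[\tfrac12,1.1].
\]
Hence the norm of the iterate stays in $[d^{-3},1.1]$, enters $[\frac12,1.1]$ after $O(\log d)$ steps, and is $1+O(\eta)$ after $d$ steps. The exact map preserves the direction, so each step changes the direction by $O(d^3\eta)$. All intermediate values have norm at most $1.1^3+O(\eta)$.
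\end{proof}

\begin{algorithm}\label{alg}
Start with $y=\xi=|1\rangle\in\cH$ and the counter $k=0$.

$(1)$ Copy $y$, and use $K$ instructions (T) to form $y^{\otimes m}$ for $m\le K+1$.

$(2)$ Apply $\wh G$ to $y^{\otimes K}$ and take the inner product with $y^{\otimes K}$. Call the result $\beta_k$. If $k=n$, go to $(4)$.

$(3)$ Apply $\wh F_{k+1}$ to $y^{\otimes(K+1)}$, contract the last $K$ factors with $y^{\otimes K}$, and normalize by Lemma \ref{lem:normalize}. Take the result as the new $y$, increase $k$ by one, and return to $(1)$.

$(4)$ Form the average of $\beta_0,\dots,\beta_n$, and normalize it by Lemma \ref{lem:normalize}.
\end{algorithm}

\begin{lemma}\label{lem:program}
Algorithm \ref{alg} defines a program with $S=O(d^8)$, $\dim\cX_l\le N^{K+1}$ and $\cX_S=\C$. Every $\eta$-run satisfies $\n{y_l}\le2$ for all $l$, and $|y_S-b|\le1/d$.
\end{lemma}

\begin{proof}
Suppose that round $k$ starts with $\n y=1+O(\eta)$, as it does for $k=0$. Put $x_k=y/\n y$. The error $\ve_m$ in the computed value of $x_k^{\otimes m}$ satisfies $\ve_1=O(\eta)$ and $\ve_{m+1}\le(1+C\eta)\ve_m+C\eta$. Hence $\ve_m=O(K\eta)$ for $m\le K+1$.

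It follows that $\beta_k=\beta(x_k)+O(K\eta)$, and that the vector to be normalized in $(3)$ is $\Phi_{k+1}(x_k)+O(K\eta)$. By Proposition \ref{prop:filter}, its norm lies in $[\frac1{8d},1.1]$. By Lemma \ref{lem:normalize}, the next round again starts with norm $1+O(\eta)$, and the left side of \eqref{equ:chain} is $O(dK\eta+d^4\eta)=O(d^{-7})$. Thus \eqref{equ:chain} holds.

By Proposition \ref{prop:filter}, the average in $(4)$ equals $b\rho+O(K\eta)$ for some $\rho\in[\frac1{2(n+1)},1]$. After normalization it equals $b+O(d^2K\eta)$. The estimates above also show that all values have norm at most $2$.
\end{proof}

\subsection{From the Program to a Cubic Equation}\label{sec:equation}

Let $\ve=d^{-15}$, and set
\[
\cK=\C e_0\oplus\C e_2\oplus\cX_0\oplus\dots\oplus\cX_S,\qquad\psi_{\mathrm{in}}=\sqrt{1-\ve^2}\,e_0+\ve\xi.
\]
We write $e_1$ for the vector $1\in\cX_S=\C$, and put $e_\pm=(e_0\pm e_1)/\sqrt2$. On each time interval we use an equation
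\begin{equation}\label{equ:V}
\partial_t\psi=\big(V[\psi]-V[\psi]^*\big)\psi,\qquad\n V\le3.
\end{equation}
This is \eqref{equ:nls} with $W=i(V-V^*)$, up to a normalization which we restore in Section \ref{sec:proof}. Since the generator is skew-adjoint, every $\delta$-pseudo-orbit satisfies
\begin{equation}\label{equ:norm}
\big|\n{\phi(t)}-1\big|\le\delta(1+t).
\end{equation}

\begin{proposition}\label{prop:equation}
There is a sequence of $O(d^8)$ equations \eqref{equ:V}, on fixed intervals of total length $T=O(d^8\log d)$, such that every $\delta$-pseudo-orbit with $\delta\le d^{-60}$ satisfies
\[
\dist(\phi(t),e_b)\le C/d\quad\text{for }T/2\le t\le T,\qquad\dist(\phi(T),\psi(T))\le C\delta.
\]
Each $V$ is either independent of the instance, or has the form $M_1(\wh F\otimes1)M_2$. Here $\wh F$ is one of $\wh F_1,\dots,\wh F_n,\wh G$, and $M_1,M_2$ are contractions independent of the instance.
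\end{proposition}

\begin{proof}
For a vector $\psi$, we write $\omega=\lra{e_0,\psi}$, and $\psi_l$ for its component in $\cX_l$. We use the same notation for $\phi$. Let $\mathsf S$ be the swap on $\cK\otimes\cK$.

\textbf{Step 1. Two elementary flows.}
Let $A$ be an operator on $\bigoplus_l\cX_l$, extended by zero to $\cK$. For $V=(A\otimes e_0e_0^*)\mathsf S$ we have $V[\psi]=\bar\omega(A\psi)e_0^*$, and \eqref{equ:V} becomes
\begin{equation}\label{equ:linear}
\partial_t\psi=|\omega|^2A\psi-\omega\lra{A\psi,\psi}e_0.
\end{equation}
Next, let $j,k,m$ be distinct, with $\cX_m=\cX_j\otimes\cX_k$. Define $V(\psi\otimes\psi')=(\psi_j\otimes\psi'_k)\otimes e_0$, where the first factor is placed in $\cX_m$. Then $\n V\le1$, and \eqref{equ:V} becomes
\begin{equation}\label{equ:product}
\partial_t\psi_m=\bar\omega\,\psi_j\otimes\psi_k,\qquad\partial_t\psi_j=-\omega(1\otimes\psi_k^*)\psi_m,
\end{equation}
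with all other components constant.

To \emph{amplify $\cX_l$} means to run \eqref{equ:linear}, with $A$ the projection onto $\cX_l$, for time $\log(1/\ve)$. We execute the instructions in order, as follows.
\begin{itemize}
\item For (L), run \eqref{equ:linear} with $A\psi=\sum_jA_{lj}\psi_j\in\cX_l$ for time $1$.
\item For (T), run \eqref{equ:product} with $m=l$ for time $1$, and then amplify $\cX_l$.
\item For (C), run \eqref{equ:product} for time $1$, with $V$ replaced by $-V$ and $(j,k,m)$ replaced by $(l,k,j)$. Then amplify $\cX_l$.
\end{itemize}
This takes time $T_0=O(d^8\log d)$. The instance enters only through those instructions (L) which apply $\wh F_k$ or $\wh G$, and for them $V$ has the stated form.

\textbf{Step 2. Every pseudo-orbit gives an $\eta$-run.}
Let $\phi$ be a $\delta$-pseudo-orbit with $\delta\le\ve^4$, and set $y_l(t)=\phi_l(t)/\ve$. The forcing contributes at most $\ve^3$ to $\partial_ty_l$. We work on the maximal initial subinterval of $[0,T_0]$ on which $\n{y_l}\le3$ for all $l$. There $|\partial_t\omega|\le C\ve^2$, and hence $|\omega-1|\le\ve$.

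Until instruction $l\ge1$ begins, only the forcing acts on $\cX_l$, so $y_l=O(\ve^2)$. Let $y$ denote the values of the earlier variables at the moment when this instruction begins. For (L), these values move by $O(\ve^3)$, and at the end $y_l=I_l(y)+O(\ve)$.

For (T) and (C), we have $y_l=O(\ve)$ during the first unit of time. The earlier variables therefore move by $O(\ve^2)$, and we reach $y_l=\ve I_l(y)+O(\ve^2)$. During the amplification,
\[
\partial_ty_l=(1+O(\ve))y_l+O(\ve^3).
\]
So at the end $y_l=I_l(y)+O(\ve\log(1/\ve))$.

In every case, $\n{y_l}\le\n{I_l(y)}+O(\ve\log(1/\ve))$ throughout the instruction. After its own instruction, a variable moves by $O(S\ve^2)$ in total, and the same is true of $y_0$. Since $\ve\log(1/\ve)+S\ve^2=o(\eta)$, the values at the end of instruction $l$ form an $\eta$-run of the first $l$ instructions.

A partial run extends to a full one by exact computation. By Lemma \ref{lem:program}, these values and the exact result of the next instruction therefore have norm at most $2$. Hence the bound $3$ is never reached, and the estimates hold on all of $[0,T_0]$. In particular $|y_S(T_0)-b|\le1/d$.

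\textbf{Step 3. The readout.}
We amplify $\cX_S$ once more, up to time $T_1=T_0+\log(1/\ve)$. The part of $\phi$ orthogonal to $e_0,e_1$ has norm $O(\ve\sqrt S)$. By \eqref{equ:norm}, $|\omega|^2+|\phi_S|^2=1+O(\ve)$. As long as $\kappa=\phi_S/\omega$ has modulus at most $2$, equation \eqref{equ:linear} gives
\[
\partial_t\kappa=(|\omega|^2+|\phi_S|^2)\kappa+O(\delta),\qquad\kappa(T_0)=\ve(b+O(1/d)).
\]
It follows that $\kappa(T_1)=b+O(1/d)$. Thus $\phi(T_1)$ is a scalar multiple of $e_b+\zeta$, where $\zeta\perp e_b$ and $\n\zeta\le C/d$.

\textbf{Step 4. Contraction to $e_\pm$.}
Let $\Pi=e_+e_+^*+e_-e_-^*$. On a last interval $[T_1,T]$ we use
\[
V=(\Pi\otimes1)\mathsf S+e_2e_-^*\otimes e_+e_+^*+e_2e_+^*\otimes e_-e_-^*,
\]
which does not depend on the instance. Equation \eqref{equ:V} reads
\[
\partial_t\psi=\n\psi^2\Pi\psi-\n{\Pi\psi}^2\psi+\sum_\pm|\lra{e_\pm,\psi}|^2(e_2e_\mp^*-e_\mp e_2^*)\psi.
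\]
By symmetry, we may assume that $b=+1$. Write $\phi(t)$ as a scalar multiple of $e_++\zeta(t)$ with $\zeta\perp e_+$, and put $\zeta_-=\lra{e_-,\zeta}$ and $\zeta_2=\lra{e_2,\zeta}$. While $\n\zeta\le1$, a direct computation gives $\partial_t\zeta=\n\phi^2Z(\zeta)+O(\delta)$, where
\[
Z(\zeta)=-(1-\Pi)\zeta+\frac{\zeta_-e_2-\zeta_2e_-+|\zeta_-|^2(e_2+\zeta_2\zeta)}{1+\n\zeta^2}.
\]
The linear part $\cL$ of $Z$ has the matrix $\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)$ on the span of $e_-,e_2$, and equals $-1$ on the rest of $e_+^\perp$. Hence $\n{e^{t\cL}}\le Ce^{-t/2}$. On the ball of radius $d^{-1/2}$, the map $Z-\cL$ has Lipschitz constant $O(d^{-1/2})$.

Inside this ball, \eqref{equ:norm} gives $\partial_t\zeta=\cL\zeta+O(d^{-1/2}\n\zeta)+O(\delta)$. By Duhamel's formula and Gronwall's inequality,
\begin{equation}\label{equ:decay}
\n{\zeta(t)}\le C\big(d^{-1}e^{-(t-T_1)/4}+\delta\big).
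\end{equation}
In particular $\zeta$ never leaves the ball. We take $T=C_0T_1$, with an absolute constant $C_0\ge2$ chosen below. Then \eqref{equ:decay} proves the first assertion.

Finally, let $\zeta^0$ correspond to the exact solution, and let $D=\zeta-\zeta^0$. The fields \eqref{equ:V} have an absolute Lipschitz constant on the ball of radius $2$, so $\n{D(T_1)}\le e^{CT_1}\delta$. Using \eqref{equ:norm}, and \eqref{equ:decay} with $\delta=0$ for $\zeta^0$, we obtain
\begin{align*}
\partial_tD&=\n\phi^2\big(Z(\zeta)-Z(\zeta^0)\big)+(\n\phi^2-1)Z(\zeta^0)+O(\delta)\\
&=\cL D+O(d^{-1/2}\n D)+O\big(\delta Te^{-(t-T_1)/4}+\delta\big).
\end{align*}
The same argument as before yields
\[
\n{D(T)}\le C\delta\Big(1+(e^{CT_1}+T^2)e^{-(T-T_1)/4}\Big).
\]
This is $O(\delta)$ if $C_0$ is large enough. Since $\dist(\phi(T),\psi(T))\le\n{D(T)}$, the second assertion follows.
\end{proof}

\section{Query Complexity of the Hidden Sign}\label{sec:query}

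It remains to show that the operators $\wh F_k$ and $\wh G$ conceal $b$ from a quantum algorithm. Put $F_0(a,\ba)=G(\ba)$, so that $\wh F_0=1\otimes\wh G$. Each $F_k$ takes values in $\{0,\pm1\}$. Hence
\begin{equation}\label{equ:oracle}
\cO=\sum_{k=0}^n|k\rangle\langle k|\otimes\begin{pmatrix}\wh F_k&1-\wh F_k^2\\1-\wh F_k^2&-\wh F_k\end{pmatrix}
\end{equation}
is a Hermitian unitary which block-encodes all of them.

\begin{proposition}\label{prop:query}
A quantum algorithm which outputs $b$ with probability at least $2/3$ on every instance makes at least $L$ calls to $\cO$, even if controlled calls are allowed.
\end{proposition}

As usual, we defer all measurements. An algorithm is then a product of oracle calls and fixed unitaries, applied to a fixed state. In this section $f$ is a uniformly random function, and $U$ is an independent Haar unitary.

\subsection{Deficient Samples}\label{sec:deficient}

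We first show that a deficient sample is hard to produce, even for an algorithm which can evaluate $f$ in the hidden basis. Identify $[d]^n$ with $\mathbb Z_d^n$, and define a unitary $Q$ by
\[
Q(u_z\otimes|a\rangle)=u_z\otimes|a+f(z)\rangle.
\]

\begin{lemma}\label{lem:deficient}
Suppose that an algorithm makes $q\le e^{d/4}$ calls to $Q^{\pm1}$, possibly controlled, and outputs $K$ registers $\cH$. Measure them in the basis $(u_z)$, with outcomes $z_1,\dots,z_K$. Then
\[
\PP\big((f(z_1),\dots,f(z_K))\text{ is deficient}\big)\le e^{-d^2}.
\]
The probability is over $f$, $U$ and the measurement.
\end{lemma}

\begin{proof}
\textbf{Step 1. Repeated outcomes.}
The number $m_a=|f^{-1}(a)|$ is binomial with mean $d^n$. By Chernoff's bound, all $m_a\ge d^n/2$ except with probability $d^n\exp(-d^n/8)$. Fix such an $f$.

Let $U'$ be an independent Haar element of the group of unitaries which preserve each space $\cH_a=\operatorname{span}\{|z\rangle:f(z)=a\}$. Replacing $U$ by $UU'$ changes neither the law of $U$ nor the operator $Q$. So it leaves the output state unchanged, and affects only the final measurement. The second moment of a uniformly random unit vector gives
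\[
\E_{U'}\sum_z\big(U'|z\rangle\langle z|U'^*\big)^{\otimes2}=\sum_a\frac2{m_a+1}\Pi_a,
\]
where $\Pi_a$ projects onto the symmetric subspace of $\cH_a\otimes\cH_a$. This operator has norm at most $4d^{-n}$. Summing over pairs of registers, we get
\begin{equation}\label{equ:repeat}
\PP(z_1,\dots,z_K\text{ are not distinct})\le2K^2d^{-n}+d^n\exp(-d^n/8).
\end{equation}

\textbf{Step 2. Distinct outcomes.}
Fix $U$ and a word $\sigma$. Let $A_\sigma$ be the set of words which differ from $\sigma$ at every position. Its density is $\lambda_0=(1-1/d)^n\le e^{-d}$.

For $\lambda\in[0,1]$, draw the values $f(z)$ independently: uniformly from $A_\sigma$ with probability $\lambda$, and uniformly from its complement otherwise. The value $\lambda=\lambda_0$ gives the uniform law. Let $P(\lambda)$ be the probability that the $z_i$ are distinct and all $f(z_i)$ lie in $A_\sigma$.

In the basis $u_z\otimes|a\rangle$, each matrix entry of $Q^{\pm1}$ depends on one value of $f$. So the probability of a fixed outcome $(z_1,\dots,z_K)$ is a linear combination of functions, each depending on at most $2q$ values of $f$. For distinct $z_i$, we multiply by $\prod_i\one\{f(z_i)\in A_\sigma\}$ and take expectations. Summing over outcomes shows that $P$ is a polynomial of degree at most $D=2q+K$ which is divisible by $\lambda^K$.

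Since $0\le P\le1$ on $[0,1]$, applying Markov's inequality for polynomials $K$ times gives $|P^{(K)}|\le(2D^2)^K$ there. By Taylor's formula,
\[
P(\lambda_0)\le(2D^2\lambda_0)^K\le e^{-K}.
\]
Every deficient sample lies in some $A_\sigma$. The distinct outcomes therefore contribute at most $d^ne^{-K}$. Together with \eqref{equ:repeat}, this proves the lemma.
\end{proof}

\subsection{Hybrid Estimates}\label{sec:hybrid}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:query}}]
In addition to $f$ and $U$, choose $b$ uniformly, and choose $v_1,\dots,v_L$ independently and uniformly on the unit sphere of $E$. For a unit vector $e\in E$ and $0<\tau<1$, we have the standard cap bound
\[
\PP(\lra{e,v_j}\ge\tau)\le e^{-(d-1)\tau^2/2};
\]
see \cite[Lemma 2.2]{Ball}. It implies that the vectors are separated except with probability $L^2e^{-(d-1)/20000}=o(1)$. It also implies that, for each fixed $\nu$,
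\begin{equation}\label{equ:cap}
\PP(\nu\in X_J)\le Le^{-(d-1)/128}.
\end{equation}

Suppose that an algorithm makes $q\le L-1$ calls. Let $\cO^{(i)}$ be the oracle obtained by replacing $\ell_L$ with $\ell_{i+1}$ in \eqref{equ:F}, and $G$ with $0$. Consider the modified run in which the $i$-th call is answered by $\cO^{(i)}$. This run does not depend on $b$. Its state $\Psi_i$ just before the $i$-th call depends only on $f,U,v_1,\dots,v_i$.

Let $\mathcal P_i$ project onto those basis vectors of the query registers whose sample $\ba$ is deficient, or satisfies $\nu_k(\ba)\in X_{i+1}$ for some $k$. We claim that
\begin{equation}\label{equ:weight}
\E\n{\mathcal P_i\Psi_i}^2\le e^{-d^2}+nLe^{-(d-1)/128}.
\end{equation}
Indeed, for fixed $v_1,\dots,v_L$, each modified oracle can be implemented with $2(K+1)$ calls to $Q^{\pm1}$, by computing and then erasing the $K+1$ words. Since $2(K+1)q\le e^{d/4}$, Lemma \ref{lem:deficient} bounds the contribution of deficient samples. For the other contribution, $X_{i+1}$ depends only on $v_{i+1},\dots,v_L$. It is therefore independent of $(f,U,\Psi_i)$, and \eqref{equ:cap} applies.

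Now assume that the vectors are separated. By Proposition \ref{prop:label}$(iii)$, the definition \eqref{equ:G}, and the inclusion $X_L\subset X_{i+1}$,
\[
(\cO-\cO^{(i)})(1-\mathcal P_i)=0.
\]
Changing the calls one at a time, we see that the final states of the true and modified runs differ in norm by at most $2\sum_i\n{\mathcal P_i\Psi_i}$. By \eqref{equ:weight}, the expectation of this sum is at most
\[
2L\big(e^{-d^2}+nLe^{-(d-1)/128}\big)^{1/2}=o(1).
\]
The modified run outputs $b$ with probability at most $1/2$. Hence the probability that the vectors are separated and the true run outputs $b$ is at most $1/2+o(1)$. By hypothesis it is at least $2/3-o(1)$, a contradiction.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
For each instance, take the equations of Proposition \ref{prop:equation}. Set $W=\frac i6(V-V^*)$ and stretch time by a factor $6$. Then $\n W\le1$, and a $\delta$-pseudo-orbit of the new problem is a $6\delta$-pseudo-orbit of the old one. This gives $(i)$ and $(ii)$. The quantities $T$, $R$ and $\log\dim\cK$ are $O(d^8\log d)$, hence at most $d^9$.

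It remains to specify the block-encodings. If $V$ is independent of the instance, we fix any block-encoding of $W$. Otherwise $V=M_1(\wh F\otimes1)M_2$. The rules for products and linear combinations of block-encodings \cite{GSLW} then give an exact block-encoding of $W$, built from fixed unitaries and two controlled calls to \eqref{equ:oracle}.

Thus one query to $\cU$ or $\cU^*$ can be simulated with at most $2R$ controlled calls to $\cO$. By Proposition \ref{prop:query}, finding $b$ takes at least $L/(2R)\ge e^{cd}$ queries. This proves $(iii)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:backward}}]
We remove the time dependence from the problems of Theorem \ref{thm:main} with a finite version of Howland's clock \cite{How}. Let $M=d^{160}$ and $t_m=mT/M$ for $0\le m<M$. Let $P$ be the Hermitian operator on $\C^M$, diagonal in the Fourier basis with eigenvalues $2\pi k/T$ for $0\le k<M$, such that $\chi(t)=e^{-itP}|0\rangle$ has components
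\[
\chi_m(t)=\frac1M\sum_{k=0}^{M-1}e^{2\pi ik(t_m-t)/T}.
\]
Then $\chi(T)=|0\rangle$ and $|\chi_m(t)|\le T/(2M|t_m-t|)$, where the distance is taken modulo $T$. If $t$ is at distance $\lambda$ from the endpoints of the $R$ intervals, the components with $W(t_m)\ne W(t)$ thus have total squared norm $O(T/(M\lambda))$. Integrating, we get
\begin{equation}\label{equ:clock}
\int_0^T\Big(\sum_{m:\,W(t_m)\ne W(t)}|\chi_m(t)|^2\Big)^{1/2}dt\le CRTM^{-1/2}.
\end{equation}

On two copies of $\C^M\otimes\cK$, let
\[
\widetilde W=P+\sum_m|m\rangle\langle m|\otimes W(t_m).
\]
Here $P$ and $|m\rangle\langle m|$ act on the first clock, and $W(t_m)$ acts on the two copies of $\cK$. For $\Psi\in\C^M\otimes\cK$, let $\rho$ be the partial trace of $\Psi\Psi^*$ over the clock, and write $W[\rho]=\Tr_2(W(1\otimes\rho))$. Then
\[
\widetilde W[\Psi]=\n\Psi^2P\otimes1+\sum_m|m\rangle\langle m|\otimes W(t_m)[\rho].
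\]

Let $\Psi$ be a $d^{-240}$-pseudo-orbit of this autonomous equation, with datum $|0\rangle\otimes\psi_{\mathrm{in}}$. Define $\phi$ by the linear equation
\[
i\partial_t\phi=W(t)[\rho(t)]\phi,\qquad\phi(0)=\psi_{\mathrm{in}}.
\]
Both $\Psi$ and $\chi\otimes\phi$ approximately solve the linear Schr\"odinger equation with Hermitian generator $\widetilde W[\Psi(t)]$. Its propagator is unitary, so the errors merely add. By \eqref{equ:norm} and \eqref{equ:clock},
\[
\sup_t\n{\Psi(t)-\chi(t)\otimes\phi(t)}\le C\big(d^{-240}TM+RTM^{-1/2}\big)\le Cd^{-62}.
\]
Hence $\rho$ is within $Cd^{-62}$ of $\phi\phi^*$ in trace norm, and $\phi$ is a $d^{-61}$-pseudo-orbit of the original problem. Theorem \ref{thm:main}$(i)$ gives $\dist(\Psi(T),|0\rangle\otimes e_b)\le C/d$.

Finally, we divide $\widetilde W$ by $1+\n P$ and stretch time accordingly. The new time, the logarithm of the dimension, and the inverse tolerance are all polynomial in $d$. A block-encoding of the new operator uses one controlled query to $\cU$.

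Suppose that an algorithm performs the task in the corollary on these problems. Measuring its output with the projection onto $|0\rangle\otimes e_+$ determines $b$ with probability at least $3/4-C/d\ge2/3$. By Theorem \ref{thm:main}$(iii)$, the algorithm makes at least $e^{cd}$ queries.
\end{proof}

\end{document}
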